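\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[T1]{fontenc}
\def\dbar{\bar\partial}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\E{{\mathcal E}}
\def\MA{\operatorname{MA}}
\def\eps{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The rate of convergence of spectral measures]{The rate of convergence of spectral measures associated to geodesics in the space of K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two metrics on an ample line bundle $L$ define two $L^2$-norms on $H^0(X,kL)$. Berndtsson proved that the normalized logarithms of their relative eigenvalues are asymptotically distributed like the speed of the Monge-Amp\`ere geodesic between the metrics. We show that every one of these numbers lies within $C\log k/k$ of the corresponding quantile of the limit measure. This holds in all dimensions, for H\"older continuous metrics of arbitrary curvature. We also show that the logarithm cannot be replaced by any function of slower growth, even for smooth metrics of positive curvature.
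\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an ample line bundle over a connected compact complex manifold $X$ of dimension $n$. Fix a smooth volume form $dV$ and a second line bundle $F$ with a smooth metric, and put
$$
V_k=H^0(X,kL+F),\qquad d_k=\dim V_k .
$$
A continuous metric $\phi$ on $L$ gives a hermitian form on $V_k$,
$$
H_\phi(u)=\int_X|u|^2e^{-k\phi}\,dV .
$$
For two metrics $\phi^0,\phi^1$ we choose a basis $e_j$ that is orthogonal for both forms, and write
$$
H_{\phi^1}(e_j)=e^{k\lambda_j}H_{\phi^0}(e_j),\qquad \lambda_1\le\dots\le\lambda_{d_k},\qquad
\nu_k=d_k^{-1}\sum\delta_{\lambda_j}.
$$
The numbers $k\lambda_j$ are the eigenvalues of the tangent vector to the geodesic from $H_{\phi^0}$ to $H_{\phi^1}$ in the symmetric space of hermitian norms.

Berndtsson \cite{B} showed that, for smooth metrics of positive curvature, $\nu_k$ tends weakly to a measure $\mu$. It is the direct image under $-\dot\phi^t$ of the normalized volume form of $\phi^t$, where $\phi^t$ is the Monge-Amp\`ere geodesic. Taking second moments, he recovered the theorem of Chen and Sun \cite{CS} on geodesic distances. The weak limit, which we always denote by $\mu$, exists for all continuous metrics by the work of Chen and Maclean \cite{CM}. Darvas, Lu and Rubinstein \cite{DLR} proved convergence of the $L^p$-distances for metrics of finite energy, and Finski showed that the tangent vector is asymptotically a Toeplitz operator, see \cite{F}.

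These theorems come without error terms. For the first moment of $\nu_k$ and metrics of arbitrary curvature, a rate was found by Dinh, Ma and Nguy\^en \cite{DMN}, and Wu \cite{W} recently obtained the rate $\log k/k$ for H\"older metrics on Riemann surfaces. Deleporte and Zelditch \cite{DZ} have precise estimates for short real analytic geodesics. We know of no earlier rate for the individual eigenvalues of a general pair of metrics.

Let $q_\mu(t)=\inf\{\tau:\mu((-\infty,\tau])\ge t\}$ be the quantile function of $\mu$. The distance
$$
W_\infty(\nu,\mu)=\sup_{0<t<1}|q_\nu(t)-q_\mu(t)|
$$
dominates all the Wasserstein distances $W_p$. Our main result is the following.

\begin{thm}\label{main}
Let $\phi^0$ and $\phi^1$ be H\"older continuous metrics on $L$. There is a constant $C$ such that for all large $k$
$$
W_\infty(\nu_k,\mu)\le C\,\frac{\log k}{k}.
$$
In other words, $|\lambda_j-q_\mu(t)|\le C\log k/k$ whenever $(j-1)/d_k<t<j/d_k$.
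\end{thm}

If different volume forms or metrics on $F$ are used at the two end points, as in \cite{B}, the $\lambda_j$ move by $O(1/k)$. That case is therefore included. The theorem shows that the normalized $L^p$-distances $(\int|\lambda|^pd\nu_k)^{1/p}$ converge at the rate $\log k/k$, uniformly in $p\ge1$. It also gives the Weyl law
$$
\#\{j:\lambda_j\ge\tau\}=d_k\,\mu([\tau,\infty))+O(k^{n-1}\log k)
$$
at each $\tau$ where the distribution function of $\mu$ is differentiable, hence almost everywhere.

For smooth metrics of positive curvature one might hope for the rate $1/k$. This turns out to be false.

\begin{thm}\label{sharp}
Let $\eps_k>0$ be any sequence tending to $0$. In every dimension there are $X$, $L$ and smooth metrics $\phi^0,\phi^1$ of strictly positive curvature such that, with $F=0$,
$$
W_\infty(\nu_k,\mu)\ge\eps_k\,\frac{\log k}{k}
$$
for infinitely many $k$. If the metrics are only required to be of class $C^r$, for a given finite $r\ge2$, then $\eps_k$ can be replaced by a positive constant.
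\end{thm}

The proof in \cite{B} pinches the tangent vector between two Toeplitz operators. Their symbols are only known to be Lipschitz, and we proceed differently. The eigenvectors with $\lambda_j$ above a given level are concentrated on one part of $X$, and we count them by a localized Riemann-Roch theorem. Let $a(N)$ be the number of sections of $NL$ that live on this part. The Koszul complex of $n$ random sections shows that an $n$-th difference of $a$ nearly equals the number of their common zeros there. So, on each dyadic range of $N$, $a$ is close to a polynomial whose leading coefficient is known. The residue theorem determines the next coefficient. The remaining ones are estimated by descending from $N=k$ to $N=\sqrt k$, smoothing the cut between the two parts along the way. This is done in section 3. In section 4 we choose the cut so that a shift of the level by $C\log k/k$ absorbs the error. Section 5 contains the examples, and the estimates for the Koszul complex are proved in an appendix.

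\section{Background and definitions}

\subsection{Envelopes and energy}

We write metrics additively and call a metric psh if its curvature $dd^c\phi=(i/2\pi)\partial\dbar\phi$ is semipositive. We fix a smooth metric $\phi_*$ of strictly positive curvature. For bounded psh $\phi$, $\MA(\phi)=(dd^c\phi)^n/(L^n)$ is a probability measure. We refer to \cite{GZ} for basic pluripotential theory, in particular for the comparison principle
$$
\MA(\psi)(\{\phi<\psi\})\le\MA(\phi)(\{\phi<\psi\}).
$$
The energy is defined by
$$
\E(\psi)-\E(\phi)=\frac1{(n+1)(L^n)}\sum_{j=0}^n\int(\psi-\phi)(dd^c\psi)^j\wedge(dd^c\phi)^{n-j}.
$$
It is increasing and concave, and
\begin{equation}\label{conc}
\int(\psi-\phi)\MA(\psi)\le\E(\psi)-\E(\phi)\le\int(\psi-\phi)\MA(\phi).
\end{equation}
For a continuous metric $\phi$, let $P\phi$ be the largest psh metric below $\phi$. It is continuous, and $\MA(P\phi)$ is carried by $\{P\phi=\phi\}$.

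We need two results of Darvas \cite{D1,D2} on bounded psh metrics. The first is that $\MA(P\min(\phi,\psi))\le\MA(\phi)+\MA(\psi)$. The second is that $\E(\phi)+\E(\psi)-2\E(P\min(\phi,\psi))$ is a distance. The triangle inequality through $\max(\phi,\psi)$ then reads
\begin{equation}\label{max}
\E(\max(\phi,\psi))\ge\E(\phi)+\E(\psi)-\E(P\min(\phi,\psi)).
\end{equation}

\begin{lma}\label{mass}
Let $Q\le R$ and $Q'$ be continuous psh metrics with $Q-t/4\le Q'\le R+t/4$, where $t>0$. Then
$$
\MA(Q')(\{Q<R-t\})\le C_n\,(\E(R)-\E(Q))/t .
$$
\end{lma}

\begin{proof}
The set $S=\{Q+t/4<(R+Q')/2\}$ contains $\{Q<R-t\}$, and $R-Q>t/8$ on $S$. By the comparison principle
$$
2^{-n}\MA(Q')(S)\le\MA(Q)(S)\le\frac8t\int(R-Q)\MA(Q)\le\frac{8(n+1)}t(\E(R)-\E(Q)).\qedhere
$$
\end{proof}

\subsection{Tame metrics}

From now on $k$ is large, and our metrics may depend on $k$ and on other parameters. Such a family of continuous metrics is \emph{tame} if $\phi-\phi_*$ is uniformly bounded and if, for each $B$, there is a $C$ such that $\phi-\phi_*$ oscillates by at most $k^{-B}$ on balls of radius $k^{-C}$. A fixed H\"older metric is tame. A family of smooth metrics is \emph{regular} if
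$$
|\phi-\phi_*|\le C,\qquad \|\phi-\phi_*\|_{C^3}\le k^C,\qquad dd^c\phi\ge k^{-C}dd^c\phi_* .
$$
Constants will depend on a family only through these bounds. For a section $u$ of $NL+F$ we put
$$
|u|_\phi^2=|u|^2e^{-N\phi},\qquad \|u\|_\phi=\sup|u|_\phi,\qquad H_\phi(u)=\int|u|^2_\phi\,dV .
$$
Only finitely many bundles $F$ will occur, and $N_0$ denotes a sufficiently large constant. If $e_j$ is an orthonormal basis of $H^0(X,NL)$ for $H_\phi$, we write $\phi_N=N^{-1}\log\sum|e_j|^2$.

\begin{lma}\label{tame}
Let $\phi$ be tame, let $B$ be fixed and let $N_0\le N\le k^B$.

(a) On $H^0(X,NL+F)$ the quantities $H_\phi(u)$, $\|u\|^2_\phi$ and $\|u\|^2_{P\phi}$ agree up to factors $k^C$. If $\sigma\ne0$ is a fixed holomorphic section of a line bundle, then $\|\sigma u\|_\phi\ge k^{-C}\|u\|_\phi$.

(b) For each $x\in X$ there is a $u\in H^0(X,NL+F)$ with $|u(x)|_{P\phi}=1$ and $H_\phi(u)\le C$.

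(c) $|\phi_N-P\phi|\le C\log k/N$ and $\|\phi_N-\phi_*\|_{C^3}\le k^C$.

(d) $P\phi$ is tame, and it lies within $k^{-B}$ of a regular metric.
\end{lma}

\begin{proof}
The local weights $N\phi$ oscillate by at most $1$ on balls of radius $k^{-C}$, so the submean inequality compares $H_\phi$ with $\|\cdot\|^2_\phi$. If $F=0$, then $\|u\|_\phi=\|u\|_{P\phi}$ since $N^{-1}\log|u|^2$ is psh. For general $F$ we first multiply by sections of a fixed bundle $aL-F$ that have no common zero. By Cauchy's estimates $|u|_\phi\ge\|u\|_\phi/4$ on some ball of radius $k^{-C}$, and the supremum of $|\sigma|$ on a small ball of radius $r$ is at least $r^C$. This proves (a).

Part (b) is Demailly's well known application of the Ohsawa-Takegoshi theorem, see \cite[Lemma 4.1]{B}. One uses the weight $(N-a)P\phi$ plus a fixed, sufficiently positive metric on $aL+F-K_X$.

By (a) and (b), $K=\sum|e_j|^2$ agrees with $e^{NP\phi}$ up to factors $k^C$, which is the first half of (c). For the second half choose $a$ and finitely many sections $\sigma$ of $aL$ and $\xi$ of $T_X\otimes aL$ that generate these bundles. If $u\in H^0(X,NL)$, then
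$$
u'=\xi\cdot(a\sigma\,du-Nu\,d\sigma)
$$
is a global holomorphic section of $(N+2a)L$. By Cauchy's estimates $\|u'\|_{P\phi}=\|u'\|_\phi\le k^C\|u\|_\phi$. Hence $|du|\le k^Ce^{NP\phi/2}\|u\|_\phi$ in the trivializations of a fixed finite atlas, and so $|dK|\le k^CK$. Thus $K$ varies by at most a factor $2$ on balls of radius $k^{-C}$, and Cauchy's estimates bound the higher derivatives of $\log K$.

For (d), apply (c) with $N$ a high power of $k$ and take $(1-N^{-1})\phi_N+N^{-1}\phi_*$.
\end{proof}

We also use Berndtsson's maximum principle \cite[Proposition 3.1]{B} in the following form. Let $\psi^t$, $0\le t\le1$, be a continuous subgeodesic, i.e.\ a continuous psh metric over $\{0\le\operatorname{Re}t\le1\}\times X$ that is independent of $\operatorname{Im}t$. Let $H^{1/2}$ be the midpoint of the geodesic between the forms $H_{\psi^0}$ and $H_{\psi^1}$ on $H^0(X,NL+F)$. Then
\begin{equation}\label{bern}
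H^{1/2}\le C\,H_{\psi^{1/2}},
\end{equation}
where $C$ depends on $\psi^t$ only through $\sup|\psi^t-\phi_*|$. To get this form, approximate the end points uniformly from above by smooth metrics of positive curvature. The geodesic between these dominates $\psi^t$. Apply the cited result to $N-a$ times this geodesic plus a fixed positive metric on $aL+F-K_X$.

\subsection{The limit measure}

Let $\phi^0,\phi^1$ be H\"older continuous, and put
$$
P_\tau=P\min(\phi^0-\tau,\phi^1),\qquad \rho_\tau=\MA(P_\tau),\qquad m(\tau)=\mu([\tau,\infty)).
$$
For $F=0$, Theorem A of Berman and Boucksom \cite{BB} says that $(kd_k)^{-1}\log(\det H_\psi/\det H_\phi)$ tends to $\E(P\phi)-\E(P\psi)$, for all continuous $\phi$ and $\psi$. The form $e^{k\tau}H_{\phi^0}+H_{\phi^1}$ is within a factor $2$ of the form defined by $\min(\phi^0-\tau,\phi^1)$. Hence (compare \cite{CM,DLR})
\begin{equation}\label{mu}
\int\max(\lambda,\tau)\,d\mu(\lambda)=\E(P\phi^0)-\E(P_\tau).
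\end{equation}
The limit is the same for every $F$. Indeed, multiplication by a section of $aL-F$ embeds $V_k$ in $H^0(X,(k+a)L)$ with codimension $O(k^{n-1})$ and distorts the norms by at most $k^C$, so the min-max principle applies.

\begin{lma}\label{limit}
(a) $\mu((\tau,\infty))\le\rho_\tau(\{\phi^1<\phi^0-\tau\})\le m(\tau)$.

(b) There is a $C$ such that for all $\tau$ and all small $\theta>0$
$$
m(\tau-C\theta)\ge m(\tau)+\theta\,m(\tau)(1-m(\tau)).
$$
\end{lma}

\begin{proof}
Since $\rho_\tau$ is carried by the contact set, \eqref{conc} gives
$$
\E(P_{\tau+t})-\E(P_\tau)\le\int\big(\min(\phi^0-\tau-t,\phi^1)-\min(\phi^0-\tau,\phi^1)\big)\rho_\tau .
$$
Divide by $|t|$, let $t\to0$ from either side and use \eqref{mu}. This gives (a).

In (b) we may assume that $\tau$ stays in a bounded interval. Let $A=\{P_\tau=\phi^1<\phi^0-\tau\}$ and $\alpha=\rho_\tau(A)$, so that $\alpha\ge\mu((\tau,\infty))$. Put $f=2-\alpha$ on $A$ and $f=1-\alpha$ elsewhere. Then $f\rho_\tau$ is a probability measure bounded by $2\MA(P\phi^0)+2\MA(P\phi^1)$. The metrics $P\phi^i$ are H\"older by Lemma \ref{tame}(d), so this fixed measure is dominated by a multiple of the square of the Monge-Amp\`ere capacity \cite{DNS,DD}. By Ko\l odziej's theorem \cite{K} we can solve $\MA(\psi)=f\rho_\tau$ with $|\psi-\phi_*|\le C$, uniformly in $\tau$.

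The metric $\psi'=(1-\theta)P_\tau+\theta\psi$ satisfies $|\psi'-P_\tau|<t/2$ with $t=C\theta$. By the inequality for mixed Monge-Amp\`ere measures \cite{Di},
$$
\MA(\psi')\ge(1-\theta+\theta f^{1/n})^n\rho_\tau .
$$
The set $S=\{P_{\tau-t}<\psi'+t/2\}$ contains $A$, and $P_{\tau-t}<\phi^0-\tau+t$ on $S$. So the comparison principle and (a) give, for some $c=c_n>0$,
$$
\alpha+c\,\theta\alpha(1-\alpha)\le\MA(\psi')(S)\le\rho_{\tau-t}(S)\le m(\tau-t).
$$
The left side increases with $\alpha$. Replace $\tau$ by $\tau-t$, so that $\alpha\ge m(\tau)$, and rescale $\theta$.
\end{proof}

\section{Counting the sections on one side of a cut}

Put $\eps=k^{-n-2}$. We first state the facts about random sections that we need, deferring the proof to the appendix. Let $\psi$ be a tame psh metric and $N_0\le l\le k^2$. Let $s_1,\dots,s_n$ be independent standard Gaussian vectors in $(H^0(X,lL),H_\psi)$, and let $Z$ be their common zero set. Contraction with $s=(s_1,\dots,s_n)$ and restriction to $Z$ define the Koszul complex
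\begin{equation}\label{kos}
0\to\Lambda^n\otimes H^0((N-nl)L)\to\dots\to\Lambda^1\otimes H^0((N-l)L)\to H^0(NL)\to H^0(Z,NL)\to0,
\end{equation}
where $\Lambda^p=\Lambda^p\C^n$. We use the norm $\sum_Z|u|^2_\psi$ on the last term and $H_\psi$ on the others.

\begin{prop}\label{random}
For a Borel set $G$, the expected number of points in $Z\cap G$ is $l^n(L^n)\MA(\psi_l)(G)$. With probability at least $1-\eps$ the following statements hold.

(a) $\|s_i\|_\psi\le k^C$, and $J=ds_1\wedge\dots\wedge ds_n$ satisfies $k^{-C}\le|J|_\psi\le k^C$ on $Z$.

(b) Let $N_0\le N\le k^2$ be any integer such that each $N-pl$, $1\le p\le n$, is either negative or at least $N_0$. Then \eqref{kos} is exact except possibly at $H^0(Z,NL)$, and it is exact there too if $N-nl\ge N_0$. The nonzero singular values of its maps lie between $k^{-C}$ and $k^C$.
\end{prop}

A first consequence is a bound for dimensions by sampling, in the spirit of Landau's method (see \cite{LO}).

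\begin{lma}\label{sample}
There is a $C_1$ with the following property. Let $N_0\le N\le k^{3/2}$, and let $U$ be a subspace of $H^0(X,NL+F)$ whose elements satisfy $|u|_\psi\le k^{-C_1}\|u\|_\psi$ outside $G$. Then
$$
\dim U\le CN^n\MA(\psi_{2N})(G).
$$
\end{lma}

\begin{proof}
Take $l=2N$ and a fixed section $\sigma\neq0$ of $aL-F$. By Proposition \ref{random} for $(N+a)L$, applied to $\sigma u$, and by Lemma \ref{tame}(a),
\begin{equation}\label{norming}
\|u\|_\psi\le k^C\max_Z|u|_\psi\qquad\text{for all }u\in H^0(X,NL+F),
\end{equation}
with probability at least $1/2$. In that event an element of $U$ that vanishes on $Z\cap G$ is zero, so $\dim U\le\#(Z\cap G)$. Now take expectations.
\end{proof}

\subsection{Smoothing a cut}

For the rest of this section we fix a regular metric $\phi$ and put $\omega=dd^c\phi$ and $\rho=\MA(\phi)$. A cut is described by an arbitrary smooth function $g:X\to[0,1]$. With $\Delta f=n\,dd^cf\wedge\omega^{n-1}/\omega^n$ we define
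$$
\gamma=\int g\,\rho,\qquad D(g)=-\int g\Delta g\,\rho,\qquad
\eta(\delta)=\int g(1-g)\rho+\delta D(g)+\eps .
$$
For $1/k\le\delta\le1$ let $w=w_\delta$ solve $w-\delta\Delta w=g$, and put
$$
\psi^+=P(\phi+\delta w),\qquad \psi^-=P(\phi+\delta(1-w)).
$$
No constant in this section depends on $g$ or $\delta$. Replacing $g$ by $1-g$ interchanges the signs and leaves $\eta$ unchanged.

By the maximum principle $0\le w\le1$, so
\begin{equation}\label{pm}
\phi\le\psi^\pm\le\phi+\delta,\qquad \psi^++\psi^-\le2\phi+\delta .
\end{equation}
Moreover $|\Delta w|\le k$. Since $\phi$ is regular, interior elliptic estimates on balls of radius $k^{-C}$ give $|dw|\le k^C$. Therefore $\psi^\pm$ are tame.

\begin{lma}\label{smooth}
Let $1/k\le\delta\le1/2$ and $\eta=\eta(\delta)$.

(a) If $\delta',\delta''\in\{\delta,2\delta\}$ and $Q=\max\big(P(\phi+\delta w_{\delta'}),P(\phi+\delta(1-w_{\delta''}))\big)$, then
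$$
\E(\phi+\delta)-\E(Q)\le C\delta\eta .
$$

(b) If $\phi'$ is psh and $|\phi'-\phi|<\delta/10$, then $|\MA(\phi')(\{w>1/2\})-\gamma|\le C\eta$.
\end{lma}

\begin{proof}
We have $|w-g|\le w(1-g)+g(1-w)=2g(1-g)+(w-g)(1-2g)$. By the spectral theorem
$$
\int(w-g)(1-2g)\rho=-2\delta\int g\Delta w\,\rho\le2\delta D(g).
$$
Hence $\int|w-g|\rho\le2\eta$.

We compare $w$ with the solution of a nonlinear equation, of the kind used by Berman \cite{Be} to approximate envelopes. By the Aubin-Yau theorem there is a smooth $v$ such that $\phi+\delta v$ is psh and
$$
\MA(\phi+\delta v)=e^{v-g}\rho .
$$
The maximum principle gives $0\le v\le1$. By the inequality between arithmetic and geometric means, $1+\delta\Delta v/n\ge e^{(v-g)/n}\ge1+(v-g)/n$. Thus $v-\delta\Delta v\le g$, and so $v\le w$. It follows that $\int(v-g)_+\rho\le2\eta$. Since $\int(e^{v-g}-1)\rho=0$, we get
\begin{equation}\label{v}
\int|e^{v-g}-1|\rho+\int|v-g|\rho\le C\eta .
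\end{equation}

By \eqref{conc} and \eqref{v}, $\E(\phi+\delta v)\ge\E(\phi)+\delta(\gamma-C\eta)$. We apply this with $\delta'$ in place of $\delta$. As $\E$ is concave and $\eta(2\delta)\le2\eta$, we find
$$
\E(P(\phi+\delta w_{\delta'}))\ge\E(\phi)+\delta(\gamma-C\eta).
$$
The same holds for $1-w_{\delta''}$, with $1-\gamma$ in place of $\gamma$. By \eqref{conc}, the envelope of the minimum of the two metrics in (a) has energy at most
$$
\E(\phi)+\delta\int\min(w_{\delta'},1-w_{\delta''})\rho\le\E(\phi)+C\delta\eta .
$$
Now (a) follows from \eqref{max}.

For (b), note that $\{w\le1/2\}\subset\{\phi+\delta v<\phi'+0.6\,\delta\}\subset\{v<0.7\}$. The comparison principle and \eqref{v} give
$$
\MA(\phi')(\{w\le1/2\})\le\int_{v<0.7}e^{v-g}\rho\le\rho(\{g<0.8\})+C\eta\le1-\gamma+C\eta .
$$
By symmetry $\MA(\phi')(\{w\ge1/2\})\le\gamma+C\eta$.
\end{proof}

\subsection{Splitting the space of sections}

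Choose a basis $e_j$ of $H^0(X,NL+F)$ that is orthogonal for both $H_{\psi^+}$ and $H_{\psi^-}$, and write $H_{\psi^-}(e_j)=e^{N\beta_j}H_{\psi^+}(e_j)$. Let $W^+$, $W^-$ and $W^0$ be spanned by the $e_j$ with
$$
\beta_j\ge3\delta/4,\qquad\beta_j\le-3\delta/4,\qquad|\beta_j|<3\delta/4
$$
respectively. We put $a_\delta(N,F)=\dim W^+$ and $a_\delta(N)=a_\delta(N,0)$.

On $W^+$ we have $H_{\psi^+}\le e^{-3N\delta/4}H_\phi$. Since $\psi^+\le\phi+\delta w$, Lemma \ref{tame}(a) shows that
\begin{equation}\label{side}
|u|^2_\phi\le k^Ce^{-N\delta/4}H_\phi(u)\quad\text{on }\{w\le1/2\},\qquad u\in W^+ .
\end{equation}
For $u\in W^-$ the same estimate holds on $\{w\ge1/2\}$.

\begin{lma}\label{split}
There is an $M_0$ such that, if $\delta\le1/2$, $N\le k^{3/2}$ and $N\delta\ge M_0\log k$, then

(a) $\dim W^0\le CN^n\eta(\delta)$,

(b) $|a_\delta(N)-a_{2\delta}(N)|\le CN^n\eta(\delta)$,

(c) $a_\delta(N)\le CN^n(\gamma+\eta(\delta))$.
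\end{lma}

\begin{proof}
Let $Q=\max(\psi^+,\psi^-)$. If $M_0$ is large, then $\phi_{2N}$ and $Q_{2N}$ are within $\delta/128$ of $\phi$ and $Q$.

The subgeodesic $\max(\psi^+-t\delta,\psi^--(1-t)\delta)$ joins $\psi^+$ to $\psi^-$ and equals $Q-\delta/2$ at $t=1/2$. By \eqref{bern} we have on $W^0$
$$
H_{\psi^\pm}\le e^{3N\delta/8}H^{1/2}\le Ce^{7N\delta/8}H_Q .
$$
Outside $G=\{Q<\phi+\delta-\delta/32\}$, \eqref{pm} gives $\min(\psi^+,\psi^-)\le Q-15\delta/16$. Hence
$$
|u|^2_Q\le k^Ce^{-N\delta/16}\|u\|^2_Q\quad\text{outside }G,\qquad u\in W^0 .
$$
By Lemma \ref{sample}, $\dim W^0\le CN^n\MA(Q_{2N})(G)$. Lemma \ref{mass} with $R=\phi+\delta$, and Lemma \ref{smooth}(a), now give (a).

For (b), let $\{\delta',\delta''\}=\{\delta,2\delta\}$, and let $U$ be the intersection of the space $W^+$ for $\delta''$ with the space $W^-$ for $\delta'$. By (a),
$$
\dim U\ge a_{\delta''}(N)-a_{\delta'}(N)-CN^n\eta(\delta).
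$$
By \eqref{side}, Lemma \ref{sample} applies to $U$ with the metric $\phi$ and $G=\{w_{\delta''}>1/2>w_{\delta'}\}$. On $G$ the metric $Q$ of Lemma \ref{smooth}(a) is less than $\phi+\delta/2$. Lemma \ref{mass} with $R=\phi+\delta$ and $Q'=\phi_{2N}+\delta$ gives $\MA(\phi_{2N})(G)\le C\eta(\delta)$, and (b) follows. (When (a) is used for $2\delta$, Lemma \ref{smooth}(a) is needed only with equal scales, and its proof is then valid for all scales up to $1$.)

Part (c) follows from \eqref{side}, Lemma \ref{sample} and Lemma \ref{smooth}(b).
\end{proof}

We next derive relations between the numbers $a_\delta(N)$. Put
$$
b_\delta(N)=a_\delta(N)-\gamma(L^n)N^n/n!\,.
$$

\begin{lma}\label{rel}
There is an $M$ such that the following holds. Let $x\le k$ be an integer, let $\delta\le1/2$ and $x\delta\ge M\log k$, and put $e=x^n\eta(\delta)+x^{n-1}\gamma$. Then
\begin{align}
\sum_{p=0}^n(-1)^p\binom np b_\delta(N+pl)&=O(e),&& x/2\le N,l\le4nx,\label{r1}\\
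a_\delta(N+j,F)-a_\delta(N)&=O(e),&& x\le N\le2nx,\label{r2}\\
b_\delta(x)+\sum_{p=0}^{n-1}(-1)^p\binom np b_\delta((2n-1-2p)x)&=O(e),\label{r3}
\end{align}
where in \eqref{r2} $|j|\le n$ and $F$ is any of our finitely many bundles.
\end{lma}

\begin{proof}
We use Proposition \ref{random} with $\psi=\phi$. A space of sections over $Z$ splits into a plus part, supported on $Z^+=Z\cap\{w>1/2\}$, and a minus part, supported on $Z\setminus Z^+$. Its zero part is trivial. Orthogonal sums of our spaces, and their conjugates, then inherit splittings $A=A^+\oplus A^0\oplus A^-$.

Let $T:A\to B$ be a sum of multiplication maps and weighted restrictions to $Z$, with factors bounded by $k^C$, and of adjoints of such maps. At each point of $X$, \eqref{side} applies either to the plus part or to the minus part. Hence, for a constant $c>0$,
$$
|\langle Tu,v\rangle|\le k^{C-cM}|u|\,|v|,\qquad u\in A^+,\ v\in B^- .
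$$
Suppose also that $|Tu|\ge k^{-C}|u|$ on $A$. For large $M$ we then have $T(A^+)\cap B^-=0$, so by Lemma \ref{split}(a)
\begin{equation}\label{local}
\dim A^+\le\dim B^++Cx^n\eta(\delta).
\end{equation}
In particular, consider an exact complex of such maps $d$, with nonzero singular values at least $k^{-C}$. We can apply \eqref{local} to $d+d^*$, from the even terms to the odd ones and back. So the alternating sum of the dimensions of the plus parts is $O(x^n\eta(\delta))$.

Apply this to \eqref{kos}, with $N+nl$ in place of $N$. Outside an event of probability $\eps$, the $n$-th difference of $a_\delta$ with step $l$ equals $\#Z^++O(e)$. By Lemma \ref{smooth}(b), the expectation of $\#Z^+$ is $\gamma l^n(L^n)+O(e)$. The exceptional event contributes $O(x^n\eps)=O(e)$ to it. This proves \eqref{r1}.

Let $b'(N)=b_\delta(N+n!)-b_\delta(N)$, and let $x/2\le N\le3nx$. By \eqref{r1}, $b'(N)$ is a fixed linear combination of the numbers $b'(N+pl)$, $1\le p\le n$, up to $O(e)$. We average over $x\le l<2x$. Since $p$ divides $n!$, the sums telescope, and Lemma \ref{split}(c) gives
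$$
b'(N)=O\big(e+x^{n-1}(\gamma+\eta(\delta))\big)=O(e).
$$
Thus $a_\delta(N\pm r)=a_\delta(N)+O(e)$ for $x\le N\le2nx$, if $r$ is a fixed multiple of $n!$. Choose $r$ so that both bundles $rL\pm(jL+F)$ have nonzero sections. We apply \eqref{local} to multiplication by these sections, using Lemma \ref{tame}(a). This places $a_\delta(N+j,F)$ between $a_\delta(N-r)$ and $a_\delta(N+r)$, up to $O(e)$, and proves \eqref{r2}.

Finally take $l=2x$ and $N=(2n-1)x$ in \eqref{kos}. Define
$$
T:H^0(Z,NL)\to H^0(X,K_X+xL)^*,\qquad (Tf)(u)=\sum_Z fu/J .
$$
By the global residue theorem \cite[Chapter 5]{GH}, $T$ vanishes on restrictions of global sections. By \eqref{norming} and Proposition \ref{random}(a), its adjoint is bounded below by $k^{-C}$. So $T$ prolongs \eqref{kos} to a complex that is exact except possibly at $H^0(Z,NL)$. It is exact there too, because the alternating sum of the dimensions vanishes. Indeed,
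$$
\sum_{p=0}^n(-1)^p\binom np\chi((N-pl)L)=l^n(L^n)=\#Z,
$$
and the term with $p=n$ is $(-1)^n\chi(-xL)=h^0(K_X+xL)$. We identify the dual space with the conjugate space and argue as before. This gives
$$
a_\delta(x,K_X)+\sum_{p=0}^{n-1}(-1)^p\binom np a_\delta((2n-1-2p)x)=\gamma(2x)^n(L^n)+O(e).
$$
By \eqref{r2} we may omit $K_X$. The function $\gamma(L^n)N^n/n!$ satisfies the resulting relation exactly, and \eqref{r3} follows.
\end{proof}

We can now prove the localized Riemann-Roch theorem.

\begin{thm}\label{RR}
Let $\delta=M\log k/k$. Then
$$
\Big|\frac{a_\delta(k,F)}{d_k}-\gamma\Big|\le C\Big(\eta(\delta)+\frac{\gamma(1-\gamma)}k\Big).
$$
\end{thm}

\begin{proof}
Choose $I$ with $\sqrt k\le2^I<2\sqrt k$. For $0\le i\le I$ put $x_i=\lceil2^{-i}k\rceil$ and $\delta_i=2^i\delta$. Lemma \ref{rel} applies to each pair $(x_i,\delta_i)$. Since $\eta(\delta_i)\le2^i\eta(\delta)$, its error term is $O(e_i)$, where
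$$
e_i=2^{-i(n-1)}e_0,\qquad e_0=k^n\eta(\delta)+k^{n-1}\gamma .
$$
Let $f_i(t)=\sum_{j<n}c_{ij}t^j$ be the polynomial that equals $b_{\delta_i}(tx_i)$ at $t=1,\dots,n$. By \eqref{r1}, the two agree up to $O(e_i)$ at $t=1,\dots,2n$. Now $x_i$ is $2x_{i+1}$ or $2x_{i+1}-1$. So Lemma \ref{split}(b) and \eqref{r2} show that $f_i(t)=f_{i+1}(2t)+O(e_i)$ for $t=1,\dots,n$. Therefore
$$
c_{ij}=2^jc_{i+1,j}+O(e_i).
$$
By Lemma \ref{split}(c), $|c_{Ij}|\le C2^{-In}k^n(\gamma+2^I\eta(\delta))$. For $j\le n-2$ we get
$$
|c_{0j}|\le C4^{-I}k^n(\gamma+2^I\eta(\delta))+C\sum_i2^{-i}e_0\le Ce_0 .
$$
The $n$-th differences of $f_0$ vanish, so \eqref{r3} says that $f_0(1)-(-1)^nf_0(-1)=O(e_0)$. Here $c_{0,n-1}$ occurs with coefficient $2$, so it too is $O(e_0)$. Thus $b_\delta(k)=f_0(1)=O(e_0)$, and \eqref{r2} gives
$$
|a_\delta(k,F)/d_k-\gamma|\le C(\eta(\delta)+\gamma/k).
$$
The same estimate for $1-g$, together with Lemma \ref{split}(a), gives this bound with $1-\gamma$ in place of $\gamma$ on the right. We take the better of the two.
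\end{proof}

\section{The rate of convergence of spectral measures}

To apply Theorem \ref{RR} we need a metric and a cut for which the error $\eta(\delta)$ is compensated by a gain in $\gamma$. The next proof constructs them.

\begin{prop}\label{count}
There is a $C$ such that for all $\tau$ and all large $k$
$$
\nu_k\big([\tau+C\log k/k,\infty)\big)\le m(\tau)+\frac Ck\,m(\tau)(1-m(\tau))+C\eps .
$$
\end{prop}

\begin{proof}
Only $\tau$ in a bounded interval matter. Subtracting a constant from $\phi^0$, we assume that $\tau=0$, and we write $m=m(0)$.

\emph{The metric.} Let $\Phi=P_0$ and $K=\{\Phi=\phi^0\}$. By Lemma \ref{limit}(a), $\MA(\Phi)(X\setminus K)\le m$, so we may assume that $K$ is not empty. Choose $r=k^{-C}$ so that the local weights of $\Phi$ and $\phi^0$ oscillate by at most $1/k$ on balls of radius $\sqrt r$. Let $\zeta:X\to[0,1]$ have Lipschitz constant $1/r$, equal $1$ within distance $r$ of $K$, and vanish beyond distance $2r$. For $\log k/k\le h\le1$ put
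$$
\Psi=P(\Phi-h\zeta),\qquad f=\Phi-\Psi .
$$
Then $0\le f\le h$, and $f=h$ where $\zeta=1$. A point of the support of $\zeta$ is the center of a coordinate ball of radius $Cr$, a fixed fraction of which lies in $\{\zeta=1\}$. The submean inequality for $\Psi$ therefore gives $f\ge ch$ on the support of $\zeta$, for a constant $0<c<1$. Hence
\begin{equation}\label{gap}
\MA(\Psi)\ \text{is carried by}\ \{f=0\}\cup\{f\ge ch\}.
\end{equation}

The metrics $\Phi$ and $\Psi$ are tame, uniformly in $h$ and $\tau$. Choose regular metrics $\Phi'\ge\Phi$ and $\Psi'\le\Psi$ within $\eps k^{-3}$ of them, and put
$$
\phi=(\Phi'+\Psi')/2,\qquad f'=\Phi'-\Psi'\ge0 .
$$
We apply section 3 to $\phi$, with $\delta=M\log k/k$. Neither $M$ nor the other constants there depend on $h$. We may thus take $h=\Lambda\delta$, where $\Lambda$ is a large constant to be chosen last.

\emph{The cut.} Let $R$ be a large integer, and divide $[ch/2,ch]$ into $R+2$ equal intervals, numbered $0,\dots,R+1$. Let $\chi_i$ be a smooth nonincreasing function that is $1$ to the left of the $i$-th interval and $0$ to the right of it. We can arrange that $|\chi_i'|\le CR/h$ and $|\chi_i''|\le CR^2/h^2\le k^2$. For $\chi=\chi_i$ put
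$$
I_j=\frac1{(L^n)}\int\chi(f')(dd^c\Phi')^{n-j}\wedge(dd^c\Psi')^j .
$$
By Stokes' theorem
\begin{equation}\label{flux}
I_j-I_{j+1}=\frac1{(L^n)}\int|\chi'(f')|\,df'\wedge d^cf'\wedge(dd^c\Phi')^{n-1-j}\wedge(dd^c\Psi')^j\ge0 .
\end{equation}

If we replace $\Phi',\Psi',f'$ by $\Phi,\Psi,f$, then $I_0$ and $I_n$ change by $O(\eps/k)$. To see this, first replace the Monge-Amp\`ere measure and integrate by parts. We have
$$
\pm dd^c\chi(f')\le k^2(dd^c\Phi'+dd^c\Psi'+df'\wedge d^cf'),
$$
and the form in brackets has bounded mass against products of $n-1$ curvature currents of bounded psh metrics. Then replace $\chi(f')$ by $\chi(f)$.

Let $m'=\MA(\Psi)(\{f=0\})$. Since $\chi(f)=0$ on $K$, and by \eqref{gap}, we conclude that
$$
I_0\le m+\eps,\qquad|I_n-m'|\le\eps .
$$
So all the $I_j$, for all $i$, lie in one interval of length $\kappa=m-m'+2\eps$. For $g_i=\chi_i(f')$ we have $\gamma_i:=\int g_i\rho=2^{-n}\sum_j\binom njI_j$. It follows from this and from \eqref{flux} that
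$$
\gamma_i\le m+3\eps-2^{-n}\kappa,\qquad D(g_i)\le n\sup|\chi_i'|\,(I_0-I_n)\le CR\kappa/h .
$$
Moreover $g_i(1-g_i)\le g_{i+1}-g_{i-1}$, so $\sum_{i=1}^R\int g_i(1-g_i)\rho\le2\kappa$. Thus one of the functions $g=g_i$ satisfies
\begin{equation}\label{gain}
\gamma\le m+3\eps-2^{-n}\kappa,\qquad\eta(\delta)\le(2/R+CR/\Lambda)\kappa+\eps .
\end{equation}

\emph{The eigenvectors.} Let $U\subset V_k$ be spanned by the eigenvectors with $\lambda_j\ge h+C\log k/k$. By Lemma \ref{tame}(a) we can choose $C$ so that every $u\in U$ with $\|u\|_{\phi^1}=1$ has $\|u\|^2_{\phi^0}\le e^{-kh}$. The same lemma gives $\|u\|_\Phi\le k^C$. Since $\phi^0\le\Phi+2/k$ on the support of $\zeta$, we get $\|u\|_{\Phi-h\zeta}\le k^C$, and then $\|u\|_\Psi\le k^C$. Therefore
\begin{equation}\label{U}
|u|^2_\phi\le k^Ce^{-kf'/2},\qquad\text{while}\quad\|u\|_\phi\ge1/2,
\end{equation}
the last inequality because $\phi\le\phi^1+\eps$.

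Now $\Delta f'\le2n$ and $1-g\le2f'/(ch)$. The maximum principle for $1-\delta\Delta$ gives
$$
1-w\le2(f'+2n\delta)/(ch).
$$
If $\Lambda$ is large, then $f'\ge ch/8$ on $\{w\le1/2\}$, and by \eqref{U} $|u|_\phi\le\|u\|_\phi/2$ there. The elements of $W^-$ satisfy this inequality on $\{w\ge1/2\}$. Hence $U\cap W^-=0$. Theorem \ref{RR} and Lemma \ref{split}(a) now show that
$$
\dim U/d_k\le\gamma+C_2\gamma(1-\gamma)/k+C_2\eta(\delta).
$$
The function $t+C_2t(1-t)/k$ has derivative between $1/2$ and $2$ on $[0,2]$. We choose first $R$ and then $\Lambda$ so large that $C_2(2/R+CR/\Lambda)\le2^{-n-1}$. When \eqref{gain} is inserted, the terms containing $\kappa$ have a nonpositive sum, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h_k=C\log k/k$ with $C$ large. We claim that for all $\tau$
\begin{equation}\label{dom}
\nu_k([\tau+h_k,\infty))\le m(\tau-h_k).
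\end{equation}
If $m(\tau)<1/(2d_k)$, Proposition \ref{count} shows that the left side is less than $1/d_k$, so it is zero. If both $m(\tau)$ and $1-m(\tau)$ are at least $1/(2d_k)$, the term $C\eps$ in the proposition is absorbed by the one before it. Then \eqref{dom} follows from Lemma \ref{limit}(b), with $\theta=C/k$.

The case $1-1/(2d_k)<m(\tau)<1$ remains. Let $\tau_0=\min(P\phi^0-P\phi^1)$. By Lemma \ref{tame}(a), $\lambda_1\ge\tau_0-h_k$. So $\mu$ is supported in $[\tau_0,\infty)$, and $\tau>\tau_0$. On the other hand, the section given by Lemma \ref{tame}(b) for $\phi^1$, at a point where the minimum is attained, shows that $\lambda_1\le\tau_0+h_k$. The left side of \eqref{dom} is therefore at most $1-1/d_k\le m(\tau)$.

Inequality \eqref{dom} implies that $q_{\nu_k}\le q_\mu+2h_k$. Interchanging $\phi^0$ and $\phi^1$ reflects both measures and gives the opposite estimate.
\end{proof}

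\section{The logarithm is needed}

In this section we prove Theorem \ref{sharp}. It is enough to treat $X=\mathbb P^1$, since $\nu_k$ does not change if we take the product with another polarized manifold carrying the same metric at both end points. We construct two pairs of metrics, $(\alpha,\phi^1)$ and $(\beta,\phi^1)$, and show that one of them works. The limit measures distinguish the pairs through a Cantor set of positive capacity. The $L^2$-norms hardly see this set, since it has length zero.

Write $z=x+iy$ and $\ell=\log|z|^2$. Let $K\subset[2,3]$ be the middle third Cantor set. Let $\chi_j:\R\to[0,1]$ vanish on $K$, equal $1$ at distance at least $3^{-j}$ from $K$, and have $p$-th derivatives bounded by $C_p3^{jp}$. Given a nondecreasing sequence $p_j\ge3$, put
$$
g(x)=c\sum_j3^{-jp_j}\chi_j(x),
$$
with $c>0$ so small that $|g''|\le1$. This function vanishes exactly on $K$. It is smooth if $p_j\to\infty$, and of class $C^r$ if $p_j=r+1$. Let $j(k)$ be the largest $j$ with $3^{jp_j}\le\sqrt k$. Then $j(k)\to\infty$ and
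\begin{equation}\label{cantor}
\int_1^4e^{-kg}dx\le C(2/3)^{j(k)} .
\end{equation}
If $p_j$ tends to infinity slowly enough, then $j(k)/(\eps_k\log k)\to\infty$. If $p_j$ is constant, then $j(k)$ is comparable to $\log k$. With $t_k=j(k)/(3k)$, it therefore suffices to show that $W_\infty(\nu_k,\mu)=o(t_k)$ cannot hold for both pairs.

\emph{The metrics.} The function $\vartheta=2\log((1+|z|^2)/2)$ satisfies $\vartheta\ge\ell$, with equality exactly on the unit circle. Let $\chi$ be a cut-off function that equals $1$ near $[2,3]$ and is supported in a small neighbourhood of this segment. Put
$$
\alpha=(1-\chi)\vartheta+\chi\,(\ell+y^2+g(x))+v .
$$
Here $v\ge0$ is smooth and subharmonic, vanishes near the polynomially convex set $\{|z|\le1\}\cup[2,3]$, and has very large Laplacian on the support of $d\chi$. We can take for $v$ a finite sum of functions $\kappa(\log|f|^2)$, where $f$ is a polynomial and $\kappa$ is smooth, convex, zero on the negative axis and of slope $1$ near $+\infty$. Then $\alpha$ is a metric of strictly positive curvature on some $\mathcal O(d)$. Also $\alpha\ge\ell$, with equality exactly on $K$ and on the unit circle.

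Let $\beta=\alpha+\chi_*$, where $\chi_*\ge0$ is smooth, small in $C^2$, positive on $K$ and supported in $\{\chi=1\}$. Finally let
$$
\phi^1=d\log\Big(1+\frac{|z|^2}{(d-1)R^2}\Big)+\log R^2-d\log\frac d{d-1}.
$$
Then $\phi^1\ge\ell$, with equality exactly when $|z|=R$. We fix $R$ so large that $\phi^1>\beta$ for $|z|\le1$ and $\phi^1<\alpha-1$ for $|z|\ge R$.

\emph{The limit measures.} Put $Q^\alpha_t=P\min(\alpha,\phi^1+t)$, and define $Q^\beta_t$ similarly. Let $m^\alpha,m^\beta$ be the functions $m$ of the two pairs. For small $t\ge0$ consider the radial function that equals $\vartheta$ on a disc, equals $\phi^1+t$ outside a larger disc, and is their common tangent, in the variable $\ell$, in between. It is subharmonic, lies below $\min(\beta,\phi^1+t)$, and is harmonic off the contact set. So it equals $Q_t^\beta$. For $t=0$ the tangent is $\ell$ itself, and the same argument gives $Q^\alpha_0=Q^\beta_0$.

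The tangent depends smoothly on $t$, so $m^\beta$ is Lipschitz on an interval $(0,t_0)$, by \eqref{mu}. The tangent equals $\ell+t\ell/\log R^2+O(t^2)$, while $Q_t^\alpha\le\ell$ on $K$. Hence $f=Q^\beta_t-Q^\alpha_t\ge0$ is at least $ct$ on $K$. By \eqref{mu},
$$
S(t):=\int_0^t(m^\beta-m^\alpha)\,d\tau=\E(Q^\beta_t)-\E(Q^\alpha_t)=\int f\MA(Q^\beta_t)+\frac1{2d}\int df\wedge d^cf .
$$
Let $\sigma$ be the Cantor measure on $K$. Then $\sigma-\MA(Q^\beta_t)$ has a uniformly bounded potential, and hence bounded energy. By the Cauchy-Schwarz inequality, $ct\le\int f\,d\sigma\le S(t)+C\sqrt{S(t)}$. Thus, for small $t$,
\begin{equation}\label{low}
S(t)\ge c't^2 .
\end{equation}

\emph{The spectra.} A section of $\mathcal O(kd)$ is a polynomial $u$. We have $k(\beta-\ell)\le C$ within distance $k^{-1/2}$ of the unit circle, and $k(\phi^1-\ell)\le C$ within that distance of the circle $|z|=R$. So each of these two layers contains a circle on which the integral of $|u/z^k|^2$ is at most $C\sqrt k\,(H_\beta+H_{\phi^1})(u)$. By Cauchy's formula, $|u|^2e^{-k\ell}$ satisfies the same bound on the support of $\chi_*$. There $\alpha-\ell\ge y^2+g(x)$, so \eqref{cantor} gives for large $k$
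$$
H_\alpha\le H_\beta+C(2/3)^{j(k)}(H_\beta+H_{\phi^1})\le2H_\beta+e^{-kt_k}H_{\phi^1}.
$$
If $\tau\le t_k$ and $H_\beta\le e^{-k\tau}H_{\phi^1}$ on a subspace, then $H_\alpha\le3e^{-k\tau}H_{\phi^1}$ on that subspace. By the min-max principle
$$
\nu_k^\alpha([\tau-2/k,\infty))\ge\nu_k^\beta([\tau,\infty)),\qquad\tau\le t_k .
$$
Suppose that $W_\infty(\nu_k,\mu)=o(t_k)$ for both pairs. Since $1/k=o(t_k)$, we get $m^\alpha(\tau)\ge m^\beta(\tau+o(t_k))\ge m^\beta(\tau)-o(t_k)$, uniformly for $0<\tau\le t_k/2$. Then $S(t_k/2)\le o(t_k^2)$, which contradicts \eqref{low}. This proves Theorem \ref{sharp}.

\section{Appendix: Random complete intersections}

We prove Proposition \ref{random}. The formula for the expectation is the standard consequence of the Poincar\'e-Lelong formula and independence, see \cite{SZ}. For the estimates we follow H\"ormander's method \cite{H} for division problems. We work in a fixed finite atlas. Derivatives at a point are measured after multiplying the frame by a constant, so that it has length one at that point.

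\emph{Transversality.} By Chebyshev's inequality and Lemma \ref{tame}(a), $\|s_i\|_\psi\le k^C$ outside an event of probability $\eps/2$. By Cauchy's estimates, the derivatives of $s$ of any fixed order then obey bounds of the same form.

Fix $a$ so that $aL$ generates $1$-jets. Multiply the section of $(l-a)L$ from Lemma \ref{tame}(b) by sections of $aL$. This shows that the map from $H^0(X,lL)$ to $1$-jets at $x$ has a right inverse of norm at most $k^C$. So the Gaussian vector $(s(x),ds(x))$ has density at most $k^C$. Given the bounds above, the probability that $|s(x)|_\psi+|J(x)|_\psi\le Ct$ is therefore at most $k^Ct^{2n+1}$ for $t<1$.

If $|s|_\psi+|J|_\psi\le t$ somewhere, then this happens, with $Ct$ in place of $t$, at a point of a net of mesh $tk^{-C}$. The net has $k^Ct^{-2n}$ points. Choosing $t$ to be a large negative power of $k$, we find that with probability at least $1-\eps$
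$$
\|s_i\|_\psi\le k^C\qquad\text{and}\qquad|s|_\psi+|J|_\psi\ge k^{-C}\ \text{ on }X .
$$
This gives (a), and we deduce (b) from these two inequalities. By the inverse function theorem there is an $r=k^{-C}$ such that the points of $Z$ have disjoint neighbourhoods that $s$ maps biholomorphically onto the ball of radius $r$. Moreover $|s|_\psi\ge k^{-C}$ outside the union $\Omega$ of the preimages, in these neighbourhoods, of the ball of radius $r/2$.

\emph{The $\dbar$-equation.} We may replace $\psi$ by a smooth metric of positive curvature within $k^{-3}$ of it, since this changes all norms by bounded factors. Let $N'$ be one of the numbers $N-pl$. If $N'\ge N_0$, H\"ormander's estimate shows that every smooth closed $(0,q)$-form with values in $N'L$, $q\ge1$, has a smooth primitive whose $L^2$-norm is at most $C$ times its own. Here we use the weight $(N'-a)\psi$ plus a fixed positive metric on $aL-K_X$.

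If $N'<0$, the same estimate holds for $K_X+|N'|L$ with the weight $(|N'|-1)\psi+\phi_*$. By duality, every smooth \emph{exact} form with values in $N'L$ has a smooth primitive with such a bound. Closed forms of degree $0<q<n$ are exact by Kodaira's vanishing theorem.

\emph{Correcting smooth sections.} Let $\iota$ be contraction with $s$, and let $\theta=\bar s/|s|^2$, so that $\iota(\theta\wedge u)+\theta\wedge\iota u=u$ off $Z$. We let these operations act on the factor $\Lambda^p$ only, so $\iota$ commutes with $\dbar$. Let $u_0$ be a smooth section of $\Lambda^p\otimes(N-pl)L$ that is holomorphic on $\Omega$ and satisfies $\iota\dbar u_0=0$. Assume that its derivatives up to order $n+1$ are bounded by $k^C$. Put
$$
u_q=\theta\wedge\dbar u_{q-1},\qquad1\le q\le n-p .
$$
These forms vanish on $\Omega$, are bounded by $k^C$, and satisfy $\iota u_q=\dbar u_{q-1}$. Since $\iota$ is injective on $\Lambda^n$ off $Z$, the form $u_{n-p}$ is closed. If $p=n$, this says that $u_0$ is holomorphic.

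If $p<n$ and $u_{n-p}$ is exact, we solve successively
$$
\dbar y_{n-p}=u_{n-p},\qquad\dbar y_q=u_q-\iota y_{q+1},\quad q=n-p-1,\dots,1 .
$$
Each right side is closed. Then $u_0-\iota y_1$ is holomorphic and has norm at most $k^C$. Exactness of $u_{n-p}$ is automatic when $1\le p<n$.

\emph{Conclusion.} Let $f\in\Lambda^{p-1}\otimes H^0((N-(p-1)l)L)$, $1\le p\le n$, be a cycle of norm one in \eqref{kos}. In the coordinates $s$ near a point of $Z$, $\iota$ is contraction of holomorphic forms with the Euler field. So Cartan's homotopy formula gives a local holomorphic solution of $\iota u_0=f$ that is bounded by $k^C$. We patch these solutions with $\theta\wedge f$ by cut-off functions, and correct the result as above. This gives a holomorphic preimage of $f$ of norm at most $k^C$.

Next let $f\in H^0(Z,NL)$ have norm one. Extend it to a smooth section $u_0$ by cutting off local constants. If $N-nl\ge N_0$, then $u_n$ is exact. It is also exact if $f$ is the restriction of a global holomorphic section $u$. In that case $u_0-u=\iota v_1$ with $v_1$ smooth, and holomorphic near $Z$. The forms $v_{q+1}=\theta\wedge(u_q-\dbar v_q)$ satisfy $\iota(u_q-\dbar v_q)=0$ by induction, and so $u_n=\dbar v_n$. In both cases $u_0-\iota y_1$ is a holomorphic extension of $f$ of norm at most $k^C$.

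The first map in \eqref{kos} is injective, so we have proved the exactness statements and the lower bound for the singular values. The upper bound follows from (a) and Lemma \ref{tame}(a). This completes the proof of Proposition \ref{random}.

\end{document}
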